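\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}[1]{\par\medskip\noindent\textsc{Proof of #1:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title[The quasigeostrophic equation on closed manifolds]{Smoothness of weak solutions of the critical and slightly supercritical quasigeostrophic equation on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every closed oriented Riemannian surface all weak solutions of the critical surface quasigeostrophic equation with square integrable data are smooth for positive time. The same holds in any dimension, for incompressible velocity laws of order zero, and for dissipations as weak as $\Lambda/\log(e+\Lambda)$. H\"older continuous data have a unique weak solution. No symmetry of the metric is used.
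\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A dissipative active scalar on a closed Riemannian manifold $(M,g)$ is a solution of
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta+L\theta=0,\qquad u=\Psi\theta,\qquad\theta(\cdot,0)=\theta_0,
\end{equation}
where $\Psi$ produces an incompressible velocity and $L$ is a nonlocal diffusion. Put $\Lambda=(-\Delta_g)^{1/2}$ and let $\Lambda^{-1}$ vanish on constants. The main example is the critical surface quasigeostrophic equation: $M$ is an oriented surface, $\Psi=\nabla^{\perp}\Lambda^{-1}$ and $L=\Lambda$.

In flat geometry the critical equation is well understood. Kiselev, Nazarov and Volberg \cite{KNV} proved that smooth solutions are global, and Caffarelli and Vasseur \cite{CV} proved that solutions with $L^2$ data become smooth at once. Other proofs of global regularity are given in \cite{KN,CVi,Ca}, and Constantin, Ignatova and Nguyen \cite{CIN} settled the case of bounded Euclidean domains. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} showed that smooth periodic solutions are still global when the dissipation is weakened by a logarithm. Miao and Xue \cite{MX} proved regularity of vanishing viscosity solutions in logarithmically supercritical cases.

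Less is known in the presence of curvature. Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{ACM1} proved that weak solutions of the critical equation on the round sphere $\mathbb{S}^2$ have a logarithmic modulus of continuity for $t>0$. In \cite{ACM2} they deduced global well-posedness in $H^s(\mathbb{S}^2)$ for $s>3/2$. Both papers rely on the rotations of the sphere, and the continuity argument does not extend to $\mathbb{S}^n$ with $n>2$. On a general compact manifold, \cite{ACM1} obtains H\"older continuity under the additional assumption that $u$ is bounded. Our first result removes the restriction on the metric and replaces continuity by smoothness.

\begin{theorem}\label{I}
Let $(M,g)$ be a closed oriented surface and $\theta_0\in L^2(M)$. Every weak solution $\theta\in L^\infty_{\rm loc}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^{1/2})$ of
\[\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad\theta(\cdot,0)=\theta_0\]
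belongs to $C^\infty(M\times(0,\infty))$.
\end{theorem}

The proof needs neither two dimensions nor the full critical dissipation. We work under the following hypotheses.

\medskip
\noindent(V) $\Psi$ is a pseudodifferential operator of order zero (class $S^0_{1,0}$) from real functions to real vector fields, with $\Psi1=0$ and $\dv\Psi f=0$ for all $f$.

\medskip
\noindent(D) The dissipation is
\begin{equation}\label{defL}
L=\int_0^\infty\big(I-e^{r^2\Delta_g}\big)\,\nu(r)\frac{dr}{r^2},\qquad C^{-1}\mu\le\nu\le C\mu .
\end{equation}
Here $\nu$ is measurable, $\mu:(0,\infty)\to(0,1]$ is nondecreasing, $r^{-1/4}\mu(r)$ is nonincreasing, $\mu(2r)/\mu(r)\to1$ as $r\to0$, and
\begin{equation}\label{osgood}
\int_0^1\mu(r)\frac{dr}{r}=\infty .
\end{equation}

Since $\Lambda^{-1}$ is pseudodifferential of order $-1$ \cite{Se}, hypothesis (V) holds for $\nabla^\perp\Lambda^{-1}$. In any dimension it holds for $(\Psi f)^i=\nabla_j(\omega^{ij}\Lambda^{-1}f)$, where $\omega$ is any smooth antisymmetric tensor field. The choice $\mu=1$, $\nu=\pi^{-1/2}$ gives $L=\Lambda$. In \S\ref{logs} we check that (D) also holds for the supercritical operators
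\[L=\Lambda\,\big(\log(e+\Lambda)\big)^{-\alpha},\qquad0<\alpha\le1 .\]
By a weak solution we mean a distributional solution in the energy class associated with $L$; see \S\ref{notation}. No energy inequality and no approximation procedure is assumed.

\begin{theorem}\label{II}
Let $(M,g)$ be closed and connected, of dimension $n\ge2$. Assume {\rm(V)} and {\rm(D)}, and let $\theta_0\in L^2(M)$ have mean $\bar\theta_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a global weak solution. Every global weak solution satisfies the energy equality and belongs to $C^\infty(M\times(0,\infty))$. Moreover, for all $k\ge0$ and $t_0>0$,
\[\|\theta(t)-\bar\theta_0\|_{C^k}\le Ce^{-ct}\qquad\text{for }t\ge t_0 .\]
Here $c=c(M,L)>0$, and $C$ depends only on $M,\Psi,L,k,t_0$ and a bound for $\|\theta_0\|_{2}$.
\item[(ii)] If $\theta_0$ is H\"older continuous, with any positive exponent, the weak solution is unique. If $\theta_0$ is smooth, the solution is smooth up to $t=0$.
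\end{enumerate}
\end{theorem}

As far as we know, global regularity on a general closed surface is new even for smooth data and $L=\Lambda$. On $\mathbb{S}^2$, part (ii) lowers the threshold $s>3/2$ of \cite{ACM2} to $s>1$, and the supercritical cases are new. The smoothness of \emph{all} weak solutions in the supercritical cases appears to be new on the flat torus as well. Condition \eqref{osgood} is the one found in \cite{DKSV}, where it is shown to be sharp for the Burgers equation. We do not go beyond it, and we make no claim about uniqueness for general $L^2$ data.

\section{\textbf{Scheme of the proof}}\label{scheme}

We compare $\theta(x,t)-\theta(y,t)$ with a barrier $\varphi(x,y,t)$, as in \cite{KNV}. Barriers that start out positive on the diagonal and then shrink go back to Kiselev \cite{Ki}, and our way of parametrizing them is that of Coti Zelati and Vicol \cite{CZV}. The use of \eqref{osgood} to build unbounded moduli comes from \cite{DKSV}. Absorbing the singular part of the velocity into the dissipation is an idea of \cite{Ki} and \cite{CVi}.

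Those arguments take place at a point where a smooth solution touches the barrier, and they use translations. We replace them by an $L^2(M\times M)$ estimate for
\[\big(\theta(x,t)-\theta(y,t)-\varphi(x,y,t)\big)_+ .\]
This estimate, proved in \S\ref{twopoint}, is the main new step. It is driven by the interaction between positive and negative parts in a nonlocal energy, a term familiar from \cite{CCV}. The variables $x$ and $y$ diffuse independently, so we never have to match the geometry near $x$ with the geometry near $y$. Being an integral estimate, it also applies directly to weak solutions.

In \S\ref{chain} we prove the chain rule that this requires, and in \S\ref{infbound} we show that weak solutions are bounded. The barriers are built in \S\ref{barrier} and H\"older continuity follows in \S\ref{holder}. The equation is then subcritical, and \S\ref{end} concludes with Sobolev estimates and weak--strong uniqueness.

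\subsection{Notation and weak solutions}\label{notation}
Fix an isometric embedding $M\subset\R^N$ and regard tangent vectors as elements of $\R^N$. The Euclidean distance $|x-y|$ is comparable to the geodesic distance. We write $B_r(x)=\{z\in M:|z-x|<r\}$, denote the Riemannian measure by $dx$, and use $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the $L^p$ norm and the $L^2$ product. The H\"older norm is $\|f\|_{C^\beta}=\|f\|_\infty+\sup|f(x)-f(y)|/|x-y|^\beta$. Unless stated otherwise, constants $C,c>0$ depend only on $M$, $\Psi$ and the data in (D).

We set $a(r)=\mu(r)/r$, which is a decreasing function. By (D),
\begin{equation}\label{mu}
\mu(r)\le\mu(s)\le(s/r)^{1/4}\mu(r)\quad(r\le s),\qquad\lim_{r\to0}r^{-\gamma}\mu(r)=\infty\quad(\gamma>0).
\end{equation}
Let $\E(f,h)=\langle L^{1/2}f,L^{1/2}h\rangle$ and $\E(f)=\E(f,f)$. The energy space $V$ has norm $\|f\|_V^2=\|f\|_2^2+\E(f)$. For $L=\Lambda$ it is $H^{1/2}$.

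A \emph{weak solution} on $[0,T]$ is a function $\theta\in L^2(0,T;V)$, weakly continuous from $[0,T]$ to $L^2(M)$, such that
\begin{equation}\label{weak}
\langle\theta(t),\psi(t)\rangle-\langle\theta_0,\psi(0)\rangle=\int_0^t\big(\langle\theta,\partial_t\psi+u\cdot\nabla\psi\rangle-\E(\theta,\psi)\big)\,ds
\end{equation}
for all $t\in[0,T]$ and $\psi\in C^\infty(M\times[0,T])$, with $u=\Psi\theta$. Every distributional solution of \eqref{eq} in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$ is of this form after a change on a null set of times. A solution is \emph{global} if this holds for every $T$.

\subsection{The two kernels}

\begin{lemma}\label{diss}
\begin{enumerate}
\item[(a)] $L=m(\Lambda)$, where $m$ is increasing, $m(0)=0$, and $m(\lambda)$ is comparable to $\lambda\mu(1/\lambda)$. In particular $H^{1/2}\subset V$, and $\|f-\bar f\|_{H^\sigma}^2\le C_\sigma\E(f)$ for $\sigma<1/2$.
\item[(b)] There is a symmetric kernel $K(x,z)\ge c\,\mu(|x-z|)|x-z|^{-n-1}$ with
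\[\E(f,h)=\frac12\iint(f(x)-f(z))(h(x)-h(z))K(x,z)\,dx\,dz .\]
For all $x\in M$ and $r>0$ it satisfies
\begin{equation}\label{invK}
\int_{B_r(x)}|x-z|^{-2n}K(x,z)^{-1}dz\le C/a(r).
\end{equation}
\item[(c)] A linear operator of norm at most $A$ on $L^2$ and on $H^1$ has norm at most $CA$ on $V$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{diss}}
For (a), split $m(\lambda)=\int_0^\infty(1-e^{-r^2\lambda^2})\nu(r)r^{-2}dr$ at $r=1/\lambda$ and use \eqref{mu}.

For (b), put $K=\int_0^\infty p_{r^2}\,\nu(r)r^{-2}dr$, where $p_t$ is the heat kernel. The formula for $\E$ holds because $p_t$ is symmetric and has unit mass. The Gaussian lower bound \cite{LY} gives $p_{r^2}(x,z)\ge cr^{-n}$ for $|x-z|\le r\le2|x-z|$, and this yields the lower bound for $K$. By \eqref{mu}, the integrand in \eqref{invK} is then at most $Cr^{1/4}\mu(r)^{-1}|x-z|^{3/4-n}$.

For (c), let $\mathcal K_r(f)=\inf_{h\in H^1}\big(\|f-h\|_2^2+r^2\|h\|_{H^1}^2\big)$. An eigenfunction expansion shows that $\mathcal K_r(f)$ is comparable to $\langle f-e^{r^2\Delta_g}f,f\rangle+\min(1,r^2)\|f\|_2^2$. Hence $\|f\|_V^2$ is comparable to $\int_0^\infty\mathcal K_r(f)\nu(r)r^{-2}dr$. The operator increases $\mathcal K_r$ by a factor of at most $A^2$.
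\end{pf}

We use three standard facts about $\Psi$ \cite[Ch.~VI, \S\S4--5]{St}. It is bounded on every $H^s$, hence on $V$. It is bounded on $C^\beta$ for $0<\beta<1$. Off the diagonal it has a smooth $\R^N$-valued kernel $\Omega$ with
\begin{equation}\label{CZ}
|\Omega(x,z)|\le\frac{C}{|x-z|^{n}},\qquad|\Omega(x,z)-\Omega(y,z)|\le\frac{C|x-y|}{|x-z|^{n+1}},
\end{equation}
the second bound holding when $|x-z|\ge2|x-y|$.

\begin{lemma}\label{vel}
For all $x$ and $r$ we have $\big|\int_{M\setminus B_r(x)}\Omega(x,z)\,dz\big|\le C$. If $f\in V$, then for almost every $x$
\begin{equation}\label{rep}
\Psi f(x)=\int\Omega(x,z)(f(z)-f(x))\,dz,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{pf}{Lemma \ref{vel}}
By \eqref{CZ} it suffices to consider small $r$. Let $\chi_r$ be a standard cutoff, equal to one on $B_r(x)$ and supported in $B_{2r}(x)$, and let $f$ be smooth. In a chart around $x$ the symbol of $\Psi$ is bounded. The Fourier transforms of $\chi_r$ and of $r^{-1}\chi_r(f-f(x))$ are bounded in $L^1$, uniformly in $r$. Therefore $\Psi\chi_r(x)=O(1)$ and $\Psi[\chi_r(f-f(x))](x)=O(r)$.

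Since $\Psi1=0$, we have $\int\Omega(x,z)(1-\chi_r(z))\,dz=-\Psi\chi_r(x)$. Together with \eqref{CZ} this proves the first claim. Likewise
\[\Psi f(x)=\int\Omega(x,z)(1-\chi_r(z))(f(z)-f(x))\,dz+O(r),\]
which gives \eqref{rep} for smooth $f$. By \eqref{invK} and Cauchy--Schwarz, the function $\int|\Omega(x,z)||f(z)-f(x)|\,dz$ has $L^2$ norm at most $C\E(f)^{1/2}$. The general case follows by density.
\end{pf}

\section{\textbf{A chain rule for weak solutions}}\label{chain}

We use a commutator argument in the manner of \cite{DL,CET}. For the critical equation on the flat torus, Yuzbasioglu \cite[Remark 2.2]{Yu} observed that it applies to every solution in the energy class. For supercritical $L$ the energy no longer controls the commutator at every scale. However, \eqref{osgood} guarantees control along a sequence of scales, and this is enough.

Take a smooth $\eta\ge0$ vanishing on $[1,\infty)$, with $\int_{\R^n}\eta(|v|^2)dv=1$, and set
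\[\eta_\epsilon(x,z)=\epsilon^{-n}\eta(|x-z|^2/\epsilon^2),\qquad S_\epsilon f(x)=\int\eta_\epsilon(x,z)f(z)\,dz .\]
The operators $S_\epsilon$ are self-adjoint, uniformly bounded on $L^2$, and converge strongly to the identity. Substituting $z=x+\epsilon v$ in a chart shows that $S_\epsilon1(x)$ is smooth in $(x,\epsilon)$ up to $\epsilon=0$, where it equals $1$. Thus $\|\nabla S_\epsilon1\|_\infty\to0$. For any tangent field $X$,
\begin{equation}\label{anti}
X(x)\cdot\nabla_x\eta_\epsilon+X(z)\cdot\nabla_z\eta_\epsilon=\frac{2}{\epsilon^{n+2}}\,\eta'\Big(\frac{|x-z|^2}{\epsilon^2}\Big)\,(x-z)\cdot(X(x)-X(z)).
\end{equation}
If $X$ is smooth, this is the kernel of $f\mapsto X\cdot\nabla S_\epsilon f-S_\epsilon\dv(fX)$. It is $O(\epsilon^{-n})$ and supported in $|x-z|\le\epsilon$. Hence the $S_\epsilon$ are uniformly bounded on $H^1$, and by Lemma \ref{diss}(c) also on $V$.

\begin{lemma}\label{comm}
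Let $\theta$ be a weak solution on $[0,T]$. Then $\theta_\epsilon=S_\epsilon\theta$ is smooth in $x$, Lipschitz in $t$, and satisfies
\[\partial_t\theta_\epsilon+u\cdot\nabla\theta_\epsilon+S_\epsilon L\theta=r_\epsilon,\]
where $r_{\epsilon_j}\to0$ in $L^1(M\times(0,T))$ for some sequence $\epsilon_j\to0$.
\end{lemma}

\begin{pf}{Lemma \ref{comm}}
Take $\psi=\eta_\epsilon(x,\cdot)$ in \eqref{weak}. Since $\int u(z)\cdot\nabla_z\eta_\epsilon\,dz=0$, we obtain the equation with
\[r_\epsilon(x)=\int(\theta(z)-\theta(x))\big(u(x)\cdot\nabla_x\eta_\epsilon+u(z)\cdot\nabla_z\eta_\epsilon\big)dz+\theta(x)\,u(x)\cdot\nabla S_\epsilon1(x).\]
Put $N_\epsilon(f)=\epsilon^{-n-1}\iint_{|x-z|<\epsilon}|f(x)-f(z)|^2dx\,dz$. By \eqref{anti},
\[\|r_\epsilon\|_1\le C\big(N_\epsilon(\theta)+N_\epsilon(u)\big)+C\|\nabla S_\epsilon1\|_\infty\|\theta\|_2^2 .\]
By \eqref{mu}, $\int_s^\infty\mu(\epsilon)\epsilon^{-n-2}d\epsilon\le C\mu(s)s^{-n-1}$. Fubini's theorem and Lemma \ref{diss}(b) therefore give
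\[\int_0^1\Big(\int_0^T\big(N_\epsilon(\theta)+N_\epsilon(u)\big)dt\Big)\mu(\epsilon)\frac{d\epsilon}{\epsilon}\le C\int_0^T\big(\|\theta\|_V^2+\|u\|_V^2\big)dt<\infty .\]
By \eqref{osgood}, the inner integral tends to zero along a sequence $\epsilon_j\to0$.
\end{pf}

For functions on $M\times M\times[0,T]$ we write $D_t=\partial_t+u(x,t)\cdot\nabla_x+u(y,t)\cdot\nabla_y$.

\begin{proposition}\label{chainrule}
Let $\theta$ be a weak solution, $\kappa\in\{0,1\}$, $\varphi\in C^1(M\times M\times[t_1,t_2])$, and let $F\in C^1(\R)$ have a Lipschitz derivative. Put $\Theta(x,y,t)=\theta(x,t)-\kappa\theta(y,t)-\varphi(x,y,t)$. Then $\iint F(\Theta)\,dx\,dy$ is absolutely continuous on $[t_1,t_2]$, and
\[\begin{split}\frac{d}{dt}\iint F(\Theta)={}&-\int\E\big(\theta,F'(\Theta(\cdot,y))\big)dy+\kappa\int\E\big(\theta,F'(\Theta(x,\cdot))\big)dx\\&-\iint F'(\Theta)D_t\varphi .\end{split}\]
\end{proposition}

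\begin{pf}{Proposition \ref{chainrule}}
Suppose first that $F'$ is bounded. Define $\Theta_\epsilon$ with $\theta_\epsilon$ in place of $\theta$. Then
\[D_t\Theta_\epsilon=-S_\epsilon L\theta(x)+\kappa S_\epsilon L\theta(y)+r_\epsilon(x)-\kappa r_\epsilon(y)-D_t\varphi .\]
Multiply by $F'(\Theta_\epsilon)$ and integrate over $M\times M$ and a time interval. Since $\dv u=0$, the left side gives the increment of $\iint F(\Theta_\epsilon)$.

Let $\epsilon=\epsilon_j\to0$. The terms with $r_\epsilon$ vanish by Lemma \ref{comm}. We have $\Theta_\epsilon\to\Theta$ in $L^2(M\times M)$ at each time, and $F'(\Theta_\epsilon)\to F'(\Theta)$ in space-time $L^2$. This handles the increment and the term with $D_t\varphi$. The first dissipative term is
\[-\iint\E\big(\theta,S_\epsilon F'(\Theta_\epsilon(\cdot,y))\big)\,dy\,dt .\]
The functions $S_\epsilon F'(\Theta_\epsilon(\cdot,y))$ converge to $F'(\Theta(\cdot,y))$ in $L^2$. They are bounded in $L^2(dy\,dt;V)$, because $S_\epsilon$ is uniformly bounded on $V$ and $\E(F'(f))\le\operatorname{Lip}(F')^2\E(f)$. So they converge weakly in that space and we may pass to the limit. The second dissipative term is treated in the same way.

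For general $F$, define $F_R$ by $F_R(0)=F(0)$ and $F_R'=\max(-R,\min(F',R))$. As $R\to\infty$, the functions $F_R'(\Theta)$ converge to $F'(\Theta)$ in $L^2$ and stay bounded in the same energy spaces, while $|F_R(\Theta)|\le C_F(1+\Theta^2)$. The same limiting argument applies.
\end{pf}

Taking $\kappa=0$, $\varphi=0$ and $F(s)=s^2$ gives the energy equality
\begin{equation}\label{energy}
\|\theta(t)\|_2^2+2\int_0^t\E(\theta)\,ds=\|\theta_0\|_2^2 .
\end{equation}
In particular $\theta$ is strongly continuous in $L^2$.

\section{\textbf{$L^\infty_{x,t}$ bound}}\label{infbound}

The next proof is a continuous version of the De Giorgi truncation argument in \cite{CV,ACM1}.

\begin{proposition}\label{linf}
For every weak solution, $\|\theta(t)\|_\infty$ is nonincreasing and
\[\|\theta(t)\|_\infty\le C(1+t^{-n})\|\theta_0\|_2 .\]
\end{proposition}

\begin{pf}{Proposition \ref{linf}}
Let $\varphi=\varphi(t)$, $f=(\theta-\varphi)_+$ and $Y=\|f\|_2^2$. Lemma \ref{diss}(b) shows that $\E(\theta,f)\ge\E(f)$. Proposition \ref{chainrule} with $\kappa=0$ then gives
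\[Y'\le-2\E(f)-2\varphi'\|f\|_1 .\]
Constant functions $\varphi$ show that $\operatorname{ess\,sup}\theta(t)$ is nonincreasing.

Now take $\varphi=Rt$ with $R\ge\|\theta_0\|_2$. Let $q=4n/(2n-1)$, so that $H^{1/4}\subset L^q$. By Lemma \ref{diss}(a), $\|f\|_q^2\le C(\E(f)+\|f\|_1^2)$, and by \eqref{energy}, $\|f\|_1\le CR$. H\"older's inequality gives $\|f\|_2^{2n+1}\le\|f\|_q^{2n}\|f\|_1$. Hence
\[-Y'\ge c\big(\|f\|_q^2+R\|f\|_1\big)\ge c\big(R\|f\|_q^{2n}\|f\|_1\big)^{\frac1{n+1}}\ge cR^{\frac1{n+1}}Y^{1-\frac1{2n+2}} .\]
It follows that $Y(t)=0$ once $t\ge C(\|\theta_0\|_2/R)^{1/(n+1)}$. Given $t\le1$, choose $R=Ct^{-n-1}\|\theta_0\|_2$ with $C$ large. Then $\theta(t)\le Ct^{-n}\|\theta_0\|_2$, and later times follow by monotonicity. The same argument applies to $-\theta$, which solves \eqref{eq} with $-\Psi$ in place of $\Psi$.
\end{pf}

\section{\textbf{The barrier functions}}\label{barrier}

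For $0<\beta\le1/4$ and $0<\delta\le1$ define
\[w(r)=\beta\min\{\mu(r),(r/\delta)^\beta\},\qquad W(r)=\int_0^rw(s)\frac{ds}{s}.\]
In this section and the next, the constants $C,c$ do not depend on $\beta$ or $\delta$.

\begin{lemma}\label{b1}
\begin{enumerate}
\item[(a)] $W$ is increasing and $C^1$ on $(0,\infty)$, and $W(r)\le(r/\delta)^\beta$. Both $W$ and $q\mapsto W(\sqrt q)$ are concave. For $s\ge r$,
\begin{equation}\label{growth}
W(s)-W(r)\le4w(r)\big((s/r)^{1/4}-1\big),\qquad W(s)\le(s/r)^{1/4}W(r).
\end{equation}
\item[(b)] There is $\ell_0=\ell_0(\beta)>0$, independent of $\delta$, such that $w\le3\beta W$ on $(0,\ell_0]$.
\item[(c)] For each $r>0$, $W(r)\to\infty$ as $\delta\to0$. Given $A>0$, if $\delta$ is small enough then $W(r)\ge\min\{Ar^\beta,2A\}$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{b1}}
The function $w$ is continuous and nondecreasing, and $r^{-1/4}w(r)$ is nonincreasing. This gives the concavity, the first inequality in \eqref{growth}, and $W\ge4w$. The last two facts imply the second inequality in \eqref{growth}. Integrating $w(s)\le\beta(s/\delta)^\beta$ gives the upper bound for $W$.

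For (b), use $\mu(2r)/\mu(r)\to1$ to choose $\ell_0$ such that $\mu(e^{-1/\beta}r)\ge\mu(r)/e$ for $r\le\ell_0$. Then $w\ge w(r)/e$ on $[e^{-1/\beta}r,r]$, so $W(r)\ge w(r)/(e\beta)$.

The first claim in (c) follows from \eqref{osgood} by monotone convergence. For the second, choose $r_1$ such that $\mu(r)\ge Ar^\beta$ on $(0,r_1]$. Then take $\delta$ so small that $\delta^{-\beta}\ge A$ and $W(r_1)\ge2A$.
\end{pf}

We decrease $\ell_0$, if necessary, so that $B_{3r}(x)\setminus B_{2r}(x)$ has volume at least $cr^n$ for all $x$ and all $r\le\ell_0$. Let $\rho$ be a positive $C^1$ function on $[t_1,t_2]$ with
\begin{equation}\label{rho}
-\mu(\rho)\le\rho'\le0 .
\end{equation}
The barrier is
\begin{equation}\label{phi}
\varphi(x,y,t)=W(\ell),\qquad\ell=\ell(x,y,t)=\big(|x-y|^2+\rho(t)^2\big)^{1/2}.
\end{equation}
It is symmetric in $x,y$ and of class $C^1$ on $M\times M\times[t_1,t_2]$.

\begin{lemma}\label{b2}
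With $\ell=\ell(x,y,t)$, the barrier satisfies
\begin{gather}
|\varphi(z,y)-\varphi(x,y)|\le\varphi(x,y)\,|z-x|/\ell,\label{lip}\\
|D_t\varphi|\le a(\ell)w(\ell)+\beta a(\ell)|u(x)-u(y)|,\label{transport}\\
-\E(\varphi(\cdot,y),f)\le C\int a(\ell)w(\ell)f(x)\,dx\qquad\text{for }0\le f\in V.\label{super}
\end{gather}
\end{lemma}

\begin{pf}{Lemma \ref{b2}}
Since $W$ is concave and increasing with $W(0)=0$, every chord of $W$ with an endpoint at $\ell$ has slope between $0$ and $W(\ell)/\ell$. Since $\ell$ is $1$-Lipschitz in $x$, this gives \eqref{lip}. Next,
\[D_t\varphi=\frac{w(\ell)}{\ell^2}\Big(\rho\rho'+(x-y)\cdot(u(x)-u(y))\Big).\]
The bounds $|\rho'|\le\mu(\rho)\le\mu(\ell)$ and $w\le\beta\mu$ give \eqref{transport}.

The function $\Delta_x|x-y|^2$ is bounded on $M\times M$, so $e^{r^2\Delta_g}(|\cdot-y|^2)(x)\le|x-y|^2+Cr^2$. Apply Jensen's inequality to the concave function $W(\sqrt q)$ and then use \eqref{growth}:
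\[\begin{split}\big(e^{r^2\Delta_g}\varphi(\cdot,y)\big)(x)-\varphi(x,y)&\le W\big((\ell^2+Cr^2)^{1/2}\big)-W(\ell)\\&\le Cw(\ell)\min\{(r/\ell)^2,(r/\ell)^{1/4}\}.\end{split}\]
By \eqref{mu}, the integral of the last minimum against $\nu(r)r^{-2}dr$ is at most $Ca(\ell)$. Multiplying by $f$ and using \eqref{defL} proves \eqref{super}.
\end{pf}

\section{\textbf{Two-point energy inequality}}\label{twopoint}

Let $\theta$ be a weak solution with $|\theta|\le A$ on $M\times[t_1,t_2]$. Let $\varphi$ be the barrier \eqref{phi}, and assume that
\begin{equation}\label{tall}
W(\ell_0)\ge2A .
\end{equation}
Put
\[\Theta(x,y)=\theta(x)-\theta(y)-\varphi(x,y),\qquad P=\max(\Theta,0),\qquad Q=\max(-\Theta,0).\]

\begin{proposition}\label{main}
There is $\beta_0\in(0,1/4]$, depending only on $M$, $\Psi$ and {\rm(D)}, such that for $\beta\le\beta_0$
\[\frac{d}{dt}\iint P^2\le\iint a(\ell)P^2\qquad\text{for a.e. }t\in[t_1,t_2].\]
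In particular, if $P$ vanishes at time $t_1$, then it vanishes at all times in $[t_1,t_2]$.
\end{proposition}

The dissipation produces two nonnegative quantities:
\begin{align*}
G(x,y)&=\int\big(P(z,y)-P(x,y)\big)^2K(x,z)\,dz+\int\big(P(x,z)-P(x,y)\big)^2K(y,z)\,dz,\\
D(x,y)&=\int Q(z,y)K(x,z)\,dz+\int Q(x,z)K(y,z)\,dz .
\end{align*}
The next two lemmas show that they control the barrier and the velocity. In both we fix a time at which $\theta\in V$ and a pair $(x,y)$ with $P(x,y)>0$. Functions written without arguments are evaluated at $(x,y)$, and $a$ means $a(\ell)$. Note that $P>0$ forces $\varphi<2A$, so $\ell<\ell_0$ by \eqref{tall}.

\begin{lemma}\label{gain}
At such a pair, $a\varphi\le CD+aP$.
\end{lemma}

\begin{pf}{Lemma \ref{gain}}
Let $z\in B_{3\ell}(x)\setminus B_{2\ell}(x)$. Both $|z-x|$ and $|z-y|$ lie in $[\ell,4\ell]$, and $\ell\ge|x-y|$. Hence $\varphi(z,y)$ and $\varphi(x,z)$ are at least $\varphi$, while $K(x,z)$ and $K(y,z)$ are at least $ca\ell^{-n}$. Now
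\[\Theta(z,y)+\Theta(x,z)=\Theta+\varphi-\varphi(z,y)-\varphi(x,z)\le P-\varphi,\]
so $Q(z,y)+Q(x,z)\ge\varphi-P$. The annulus has volume at least $c\ell^n$, and therefore $D\ge ca(\varphi-P)$.
\end{pf}

\begin{lemma}\label{drift}
For almost every such pair,
\[a\,|u(x)-u(y)|\le C\big(a\varphi+aP+D+(aG)^{1/2}\big).\]
\end{lemma}

\begin{pf}{Lemma \ref{drift}}
Let $B=B_{2\ell}(x)$. By \eqref{rep}, $u(x)-u(y)=I_1-I_2+I_3-I_4$, where
\begin{align*}
I_1&=\int_B\Omega(x,z)(\theta(z)-\theta(x))\,dz,\qquad I_2=\int_B\Omega(y,z)(\theta(z)-\theta(y))\,dz,\\
I_3&=\int_{M\setminus B}\big(\Omega(x,z)-\Omega(y,z)\big)(\theta(z)-\theta(y))\,dz,\\
I_4&=(\theta(x)-\theta(y))\int_{M\setminus B}\Omega(x,z)\,dz .
\end{align*}
Since $\theta(x)-\theta(y)=\varphi+P$, Lemma \ref{vel} gives $|I_4|\le C(\varphi+P)$.

For $I_1$, write $s=|z-x|$. We have $\theta(z)-\theta(x)=\Theta(z,y)-\Theta+\varphi(z,y)-\varphi$ and $\Theta=P$. So \eqref{lip} gives
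\[|\theta(z)-\theta(x)|\le|P(z,y)-P|+Q(z,y)+\varphi s/\ell .\]
We integrate the three terms against $a\,s^{-n}$ over the larger ball $B_{3\ell}(x)$. By Cauchy--Schwarz and \eqref{invK}, the first contributes at most $Ca\,G^{1/2}a(3\ell)^{-1/2}\le C(aG)^{1/2}$. For $s<3\ell$ we have $a\le3a(s)$, hence $a\,s^{-n}\le CK(x,z)$. So the second contributes at most $CD$. The third contributes at most $Ca\varphi$.

For $I_2$ we have in the same way
\[|\theta(z)-\theta(y)|\le|P(x,z)-P|+Q(x,z)+\varphi|z-y|/\ell .\]
Since $B\subset B_{3\ell}(y)$, the preceding argument applies with $y$ as the centre.

For $I_3$, let $s=|z-x|\ge2\ell$. By \eqref{CZ} and the monotonicity of $\mu$,
\[a\,|\Omega(x,z)-\Omega(y,z)|\le C\mu(\ell)s^{-n-1}\le CK(x,z).\]
Moreover $\theta(z)-\theta(y)=\Theta(z,y)+\varphi(z,y)$, and $\varphi(z,y)\le W(\ell+s)$. So \eqref{growth} gives
\[|\theta(z)-\theta(y)|\le|P(z,y)-P|+Q(z,y)+P+(2s/\ell)^{1/4}\varphi .\]
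Observe that $\int_{M\setminus B}\mu(\ell)s^{-n-1}(s/\ell)^{1/4}dz\le Ca$. Thus the last two terms contribute at most $Ca(P+\varphi)$ to $a|I_3|$. The second contributes at most $CD$. By Cauchy--Schwarz, the first contributes at most $C(aG)^{1/2}$.
\end{pf}

\begin{pf}{Proposition \ref{main}}
Apply Proposition \ref{chainrule} with $\kappa=1$ and $F(s)=s_+^2/2$, so that $F'(\Theta)=P$. Up to additive constants,
\[\theta=(P-Q+\varphi)(\cdot,y)\qquad\text{and}\qquad-\theta=(P-Q+\varphi)(x,\cdot).\]
Since $PQ=0$, Lemma \ref{diss}(b) gives
\[-\E\big(Q(\cdot,y),P(\cdot,y)\big)=\iint P(x,y)Q(z,y)K(x,z)\,dx\,dz,\]
and similarly in the other variable. For almost every $t$ we therefore have
\[\begin{split}\frac12\frac{d}{dt}\iint P^2+\frac12\iint G+\iint PD={}&-\iint PD_t\varphi-\int\E\big(\varphi(\cdot,y),P(\cdot,y)\big)dy\\&-\int\E\big(\varphi(x,\cdot),P(x,\cdot)\big)dx,\end{split}\]
and all terms are finite because $\theta(t)\in V$.

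Where $P>0$ we have $\ell<\ell_0$, so $w(\ell)\le3\beta\varphi$ by Lemma \ref{b1}(b). By \eqref{transport} and \eqref{super}, the right side is at most
\[C\beta\iint P\big(a\varphi+a|u(x)-u(y)|\big).\]
By Lemmas \ref{drift} and \ref{gain}, this is at most
\[C\beta\iint P\big(D+aP+(aG)^{1/2}\big)\le C_0\beta\iint\big(PD+G+aP^2\big).\]
The constant $C_0$ does not depend on $\beta,\delta,\rho,A$ or $\theta$. Taking $\beta_0=\min\{1/4,1/(2C_0)\}$ proves the inequality. Since $a(\ell)\le1/\rho(t_2)$, the last assertion follows from Gronwall's lemma.
\end{pf}

\section{\textbf{H\"older regularity}}\label{holder}

From now on $\beta\in(0,\beta_0]$ is fixed and constants may depend on it. Dependence on a norm always means dependence on an upper bound for that norm.

\begin{proposition}\label{hold}
Let $\theta$ be a weak solution on $[0,T]$. The following bounds hold independently of $T$.
\begin{enumerate}
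\item[(a)] For $t_0>0$ and $t\ge t_0$, we have $\|\theta(t)\|_{C^\beta}\le C(t_0,\|\theta_0\|_2)$.
\item[(b)] If $\theta_0\in C^\beta$, then $\|\theta(t)\|_{C^\beta}\le C(\|\theta_0\|_{C^\beta})$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{pf}{Proposition \ref{hold}}
(a) By Proposition \ref{linf}, $|\theta|\le A=A(t_0,\|\theta_0\|_2)$ from time $t_0/2$ on. Since $1/\mu$ is integrable near zero, we may choose $\rho_0\le\ell_0$ with $\int_0^{\rho_0}dr/\mu(r)\le t_0/2$. By Lemma \ref{b1}(c) we may then choose $\delta$ with $W(\rho_0)\ge2A$. In particular \eqref{tall} holds.

Fix $t\ge t_0$ and $0<\rho_1<\rho_0$, and put $t_1=t-\int_{\rho_1}^{\rho_0}dr/\mu(r)\ge t_0/2$. The solution of $\rho'=-\mu(\rho)$ with $\rho(t_1)=\rho_0$ satisfies $\rho(t)=\rho_1$. At time $t_1$ we have $\varphi\ge W(\rho_0)\ge2A$, so $P=0$. Proposition \ref{main} gives
\[\theta(x,t)-\theta(y,t)\le W\big((|x-y|^2+\rho_1^2)^{1/2}\big)\qquad\text{for a.e. }(x,y).\]
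Letting $\rho_1\to0$ and exchanging $x$ and $y$, we obtain
\begin{equation}\label{modulus}
|\theta(x,t)-\theta(y,t)|\le W(|x-y|)\le(|x-y|/\delta)^\beta\qquad\text{for a.e. }(x,y).
\end{equation}
So $\theta(t)$ has a representative with the required bound.

(b) Let $A\ge\|\theta_0\|_{C^\beta}$. Then $|\theta|\le A$ at all times. By Lemma \ref{b1}(c), choose $\delta$ such that \eqref{tall} holds and $W(r)\ge\min\{Ar^\beta,2A\}$. For any constant $\rho>0$, the function $P$ vanishes at $t=0$, hence at all times. Letting $\rho\to0$ gives \eqref{modulus}.
\end{pf}

\section{\textbf{Proof of Theorems \ref{I} and \ref{II}}}\label{end}

Constantin and Wu \cite{CW} showed in the plane that $C^\beta$ solutions are smooth when the order of the dissipation exceeds $1-\beta$. We give an $L^2$ version of this principle on $M$. Fix $\sigma$ with
\[1-\beta<2\sigma<1 .\]
We need two interpolation inequalities. For an integer $i\ge1$ and $\tau\le1$,
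\begin{align}
\|f\|_{W^{i,2/\tau}}&\le C\|f\|_{C^\beta}^{1-\tau}\|f\|_{H^s}^\tau&&\text{if }s>i\text{ and }\tau>\frac{i-\beta}{s-\beta},\label{GN1}\\
\|f\|_{C^1}&\le C\|f\|_{C^\beta}^{1-\tau}\|f\|_{H^s}^\tau&&\text{if }s>1+\frac n2\text{ and }\tau>\frac{1-\beta}{s-n/2-\beta}.\label{GN2}
\end{align}
To prove them, localize $f$ to a chart. Its Littlewood--Paley pieces satisfy
\[\|f_j\|_\infty\le C2^{-j\beta}\|f\|_{C^\beta},\qquad2^{-jn/2}\|f_j\|_\infty\le C\|f_j\|_2\le C2^{-js}\|f\|_{H^s}.\]
The inequalities of H\"older and Bernstein then reduce both estimates to convergent geometric series.

Let $\Pi_j$ be the projection onto the first $j$ eigenspaces of $-\Delta_g$, constants included. The Galerkin system for \eqref{eq} is
\begin{equation}\label{gal}
\partial_t\theta+\Pi_j(\Psi\theta\cdot\nabla\theta)+L\theta=0,\qquad\theta=\Pi_j\theta .
\end{equation}

\begin{lemma}\label{Hk}
Let $k\ge2$ be even, and let $\theta$ be a smooth solution of \eqref{eq} or of \eqref{gal}. There are constants $c,C,p>0$, depending on $k$ but not on $j$, such that
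\[\frac{d}{dt}\|\Lambda^k\theta\|_2^2+c\|\theta\|_{H^{k+\sigma}}^2\le C\big(1+\|\theta\|_{C^\beta}\big)^p .\]
\end{lemma}

\begin{pf}{Lemma \ref{Hk}}
The differential operator $\Lambda^k$ commutes with $L$ and $\Pi_j$, and $\dv u=0$. Hence
\[\frac12\frac{d}{dt}\|\Lambda^k\theta\|_2^2+\E(\Lambda^k\theta)=-J,\qquad J=\big\langle[\Lambda^k,u\cdot\nabla]\theta,\Lambda^k\theta\big\rangle .\]
In local coordinates the commutator is a sum of products of a derivative of $u$ and a derivative of $\theta$, with smooth coefficients. Each derivative has order at most $k$, and the two orders add up to at most $k+1$.

For $1\le i\le k$ consider the three orders $i$, $k+1-i$ and $k$. With $s=k+\sigma$, the corresponding thresholds in \eqref{GN1} are each less than one. Their sum is
\[\frac{2k+1-3\beta}{k+\sigma-\beta}<2,\]
because $1-\beta<2\sigma$. We can therefore choose $\tau_{i,1},\tau_{i,2},\tau_{i,3}\le1$ above these thresholds, with a sum $\gamma<2$ that does not depend on $i$. H\"older's inequality on the compact manifold $M$ applies since $\gamma/2<1$. Using \eqref{GN1} and the boundedness of $\Psi$ on $C^\beta$ and $H^{k+\sigma}$, we get
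\[\begin{split}|J|&\le C\sum_{i=1}^k\|u\|_{W^{i,2/\tau_{i,1}}}\|\theta\|_{W^{k+1-i,2/\tau_{i,2}}}\|\theta\|_{W^{k,2/\tau_{i,3}}}\\&\le C\|\theta\|_{C^\beta}^{3-\gamma}\|\theta\|_{H^{k+\sigma}}^\gamma .\end{split}\]
By Lemma \ref{diss}(a), $\|\theta\|_{H^{k+\sigma}}^2\le C(\E(\Lambda^k\theta)+\|\theta\|_2^2)$. Young's inequality finishes the proof.
\end{pf}

\begin{corr}\label{smoothing}
Let $\theta$ be a smooth solution of \eqref{eq} with $\|\theta(t)\|_{C^\beta}\le A$ for all $t\ge0$. There is $\gamma_0<1$, independent of $\theta$ and $A$, such that for every even $k\ge2$
\[\|\theta(t)\|_{H^k}\le C_{k,A}\big(1+t^{-k/(2\sigma)}\big),\qquad\|\nabla\theta(t)\|_\infty\le C_A\big(1+t^{-\gamma_0}\big).\]
\end{corr}

\begin{pf}{Corollary \ref{smoothing}}
Let $Y=\|\Lambda^k\theta\|_2^2$. Interpolation with $\|\theta\|_2\le CA$ turns Lemma \ref{Hk} into $Y'+c_{k,A}Y^{1+\sigma/k}\le C_{k,A}$. A large multiple of $1+t^{-k/\sigma}$ is a supersolution of this inequality, which gives the first bound.

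Inequality \eqref{GN2} with $s=k$ now gives the second bound with $\gamma_0=\tau k/(2\sigma)$. For $k$ large and $\tau$ close to its threshold, $\gamma_0$ is as close as we wish to $(1-\beta)/(2\sigma)<1$.
\end{pf}

In \S\ref{existence} we use these estimates to construct one regular solution for each initial datum. It remains to identify an arbitrary weak solution with it.

\begin{lemma}\label{unique}
Let $\theta$ and $\tilde\theta$ be weak solutions on $[0,T]$ with the same initial datum. If $\tilde\theta$ is smooth for $t>0$ and $\int_0^T\|\nabla\tilde\theta\|_\infty dt<\infty$, then $\theta=\tilde\theta$.
\end{lemma}

\begin{pf}{Lemma \ref{unique}}
Let $f=\theta-\tilde\theta$ and $0<s<t$. Use $\tilde\theta$ as a test function for $\theta$ on $[s,t]$. Since $\langle\tilde\theta,\Psi f\cdot\nabla\tilde\theta\rangle=0$, we find
\[\langle\theta,\tilde\theta\rangle\Big|_s^t=\int_s^t\big(\langle f,\Psi f\cdot\nabla\tilde\theta\rangle-2\E(\theta,\tilde\theta)\big)dt' .\]
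Combining this with \eqref{energy} for both solutions gives
\[\|f(t)\|_2^2+2\int_s^t\E(f)\,dt'\le\|f(s)\|_2^2+C\int_s^t\|\nabla\tilde\theta\|_\infty\|f\|_2^2\,dt' .\]
Both solutions are strongly continuous in $L^2$, so $\|f(s)\|_2\to0$ as $s\to0$. Gronwall's lemma gives $f=0$.
\end{pf}

\begin{pf}{Theorem \ref{II}}
Existence is Proposition \ref{exist} below, and the energy equality is \eqref{energy}.

If $\theta_0$ is H\"older continuous, choose $\beta\le\beta_0$ with $\theta_0\in C^\beta$. The solution given by Proposition \ref{exist} satisfies the hypotheses of Lemma \ref{unique}, so it is the only weak solution. It is smooth up to $t=0$ when $\theta_0$ is smooth. This proves (ii).

Now let $\theta$ be any global weak solution and let $t_0>0$. By Proposition \ref{hold}(a), $\theta(t_0/2)\in C^{\beta_0}$. By (ii), from time $t_0/2$ on, $\theta$ coincides with the solution that Proposition \ref{exist} provides for this datum. Hence $\theta$ is smooth for $t>t_0/2$, and $\|\theta(t)\|_{H^k}\le C(k,t_0,\|\theta_0\|_2)$ for all $k$ and all $t\ge t_0$.

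The mean of $\theta$ is conserved. So \eqref{energy} gives $\|\theta(t)-\bar\theta_0\|_2\le e^{-m(\lambda_1)t}\|\theta_0\|_2$, where $\lambda_1$ is the first positive eigenvalue of $\Lambda$. The inequality $\|f\|_{H^k}^2\le C\|f\|_2\|f\|_{H^{2k}}$ and the Sobolev embedding complete the proof of (i), with $c=m(\lambda_1)/2$.
\end{pf}

Theorem \ref{I} is the case $n=2$, $\Psi=\nabla^\perp\Lambda^{-1}$, $L=\Lambda$, applied on each connected component of $M$.

\section{\textbf{Appendix: global solutions}}\label{existence}

\begin{proposition}\label{exist}
For every $\theta_0\in L^2(M)$ there is a global weak solution that is smooth for $t>0$ and satisfies $\|\theta(t)\|_{H^k}\le C(k,t_0,\|\theta_0\|_2)$ for $t\ge t_0>0$. If $\theta_0\in C^\beta$, it can be chosen so that $\int_0^T\|\nabla\theta\|_\infty dt<\infty$ for all $T$. If $\theta_0$ is smooth, it can be chosen smooth up to $t=0$.
\end{proposition}

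\begin{pf}{Proposition \ref{exist}}
Suppose first that $\theta_0$ is smooth. System \eqref{gal} with datum $\Pi_j\theta_0$ is an ordinary differential equation along which the $L^2$ norm does not increase. It therefore has a global solution. Fix an even $k_0>1+n/2$, so that $H^{k_0}\subset C^\beta$. Lemma \ref{Hk} with $k=k_0$ bounds these solutions in $H^{k_0}$, uniformly in $j$, on an interval whose length depends only on $\|\theta_0\|_{H^{k_0}}$. The same lemma then bounds them in every $H^k$ on that interval, and the equation bounds their time derivatives. A subsequence converges to a smooth solution of \eqref{eq}.

As long as this solution exists, Proposition \ref{hold}(b) bounds its $C^\beta$ norm. By Lemma \ref{Hk}, $\|\theta\|_{H^{k_0}}^2$ then grows at most linearly. Hence the solution extends to all times.

For general $\theta_0$, take smooth data $\theta_0^j\to\theta_0$ in $L^2$, and let $\theta^j$ be the corresponding smooth solutions. Apply Proposition \ref{hold}(a), and then Corollary \ref{smoothing} starting from time $t_0/2$. This gives the stated $H^k$ bounds uniformly in $j$. A subsequence therefore converges in $C^\infty_{\rm loc}(M\times(0,\infty))$ to a function $\theta$, which lies in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$ by \eqref{energy}. For fixed $\psi$, the time integrand in \eqref{weak} is bounded uniformly in $j$ and converges at every positive time. So $\theta$ satisfies \eqref{weak}, which also shows that $\theta(t)\to\theta_0$ weakly as $t\to0$.

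If $\theta_0\in C^\beta$, choose the $\theta_0^j$ bounded in $C^\beta$. Proposition \ref{hold}(b) and Corollary \ref{smoothing} give $\|\nabla\theta^j(t)\|_\infty\le C(1+t^{-\gamma_0})$ uniformly in $j$, and this bound passes to the limit.
\end{pf}

\section{\textbf{Appendix: logarithmic dissipations}}\label{logs}

Let $0<\alpha\le1$ and $h(s)=\log(e+s)$. We verify (D) for $L=\Lambda\,h(\Lambda)^{-\alpha}$. The function $\mu(r)=(\log(e^4+1/r))^{-\alpha}$ has all the properties required in (D) and is comparable to $h(1/r)^{-\alpha}$. It remains to find $\nu$.

The function $\Phi(\zeta)=\sqrt\zeta\,h(\sqrt\zeta)^{-\alpha}$ is holomorphic off $(-\infty,0]$, and $|\Phi(\zeta)|\le|\zeta|^{1/2}$. Cauchy's formula for $\Phi(\zeta)/\zeta$ on the slit plane gives, for $\zeta>0$,
\[\Phi(\zeta)=\frac1\pi\int_0^\infty\frac{\zeta\,b(\tau)}{\tau(\zeta+\tau)}\,d\tau,\qquad b(\tau)=\sqrt\tau\,\operatorname{Re}\big(h(i\sqrt\tau)^{-\alpha}\big).\]
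The number $h(i\sqrt\tau)$ has real part at least $1$ and imaginary part in $[0,\pi/2]$. Hence $b(\tau)$ is comparable to $\sqrt\tau\,h(\sqrt\tau)^{-\alpha}$. Inserting
\[\frac{\zeta}{\tau(\zeta+\tau)}=\int_0^\infty(1-e^{-r^2\zeta})\,e^{-r^2\tau}\,2r\,dr\]
yields the representation \eqref{defL} with
\[\nu(r)=\frac{2r}{\pi}\int_0^\infty e^{-t}\,b(t/r^2)\,dt .\]
Since $h(st)\le2h(s)h(t)$, the ratio $h(\sqrt t/r)/h(1/r)$ lies between $1/(2h(1/\sqrt t))$ and $2h(\sqrt t)$. Therefore $\nu(r)$ is comparable to $h(1/r)^{-\alpha}$, and so to $\mu(r)$.

\begin{thebibliography}{99}
\bibitem{ACM1} Alonso-Or\'an, D.; C\'ordoba, A.; Mart\'inez, A. D., {\em Continuity of weak solutions of the critical quasigeostrophic equation on $\mathbb{S}^2$}, arXiv:1704.06129.
\bibitem{ACM2} Alonso-Or\'an, D.; C\'ordoba, A.; Mart\'inez, A. D., {\em Global well-posedness of critical surface quasigeostrophic equation on the sphere}, arXiv:1704.06132.
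\bibitem{CCV} Caffarelli, L.; Chan, C. H.; Vasseur, A., {\em Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), pp. 849--869.
\bibitem{CV} Caffarelli, L.; Vasseur, A., {\em Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010), pp. 1903--1930.
\bibitem{Ca} Caselli, M., {\em Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375.
\bibitem{CET} Constantin, P.; E, W.; Titi, E. S., {\em Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), pp. 207--209.
\bibitem{CIN} Constantin, P.; Ignatova, M.; Nguyen, Q.-H., {\em Global regularity for critical SQG in bounded domains}, Comm. Pure Appl. Math. 78 (2025), pp. 3--59.
\bibitem{CVi} Constantin, P.; Vicol, V., {\em Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), pp. 1289--1321.
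\bibitem{CW} Constantin, P.; Wu, J., {\em Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), pp. 1103--1110.
\bibitem{CZV} Coti Zelati, M.; Vicol, V., {\em On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. 65 (2016), pp. 535--552.
\bibitem{DKSV} Dabkowski, M.; Kiselev, A.; Silvestre, L.; Vicol, V., {\em Global well-posedness of slightly supercritical active scalar equations}, Anal. PDE 7 (2014), pp. 43--72.
\bibitem{DL} DiPerna, R. J.; Lions, P.-L., {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), pp. 511--547.
\bibitem{Ki} Kiselev, A., {\em Nonlocal maximum principles for active scalars}, Adv. Math. 227 (2011), pp. 1806--1826.
\bibitem{KN} Kiselev, A.; Nazarov, F., {\em Variation on a theme of Caffarelli and Vasseur}, J. Math. Sci. 166 (2010), pp. 31--39.
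\bibitem{KNV} Kiselev, A.; Nazarov, F.; Volberg, A., {\em Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), pp. 445--453.
\bibitem{LY} Li, P.; Yau, S.-T., {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), pp. 153--201.
\bibitem{MX} Miao, C.; Xue, L., {\em On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion}, SIAM J. Math. Anal. 51 (2019).
\bibitem{Se} Seeley, R. T., {\em Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), pp. 288--307.
\bibitem{St} Stein, E. M., {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem{Yu} Yuzbasioglu, U. K., {\em Uniqueness of Leray solutions to critical dissipative SQG for generic supercritical initial data}, arXiv:2612.15191.
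\end{thebibliography}

\end{document}
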